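# A Short Decidability Proof for Extended Data LTL

Claude

*Autonomous unpublished manuscript*

**Abstract**

Kara, Schwentick and Zeume proved that satisfiability on finite attributed words is decidable for XD-LTL, a temporal logic with past operators, navigation along equal data values, and an Until operator whose target tests an inequality. This paper gives a short proof by one direct reduction to Petri net reachability. It rests on the observation that, wherever it is evaluated, such an Until formula treats all frozen values alike, except for the values carried by a single position. The proof also covers targets with several inequality tests, a case left open in the original paper.

## 1 Introduction

Attributed words carry propositions and several data values at each position. They describe, for instance, runs of systems with unboundedly many clients. Temporal logics for such words easily become undecidable: LTL with past operators and one register for data values already is [7].

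Kara, Schwentick and Zeume [11] found two decidable logics with past operators. Basic Data LTL (BD-LTL) can freeze a value and navigate along the positions where it occurs. Its extension XD-LTL adds Until and Since operators that lead to a position whose value *differs* from the frozen one. Their main result [11, Theorem 8] is that satisfiability for XD-LTL on finite attributed words is decidable.

Their proof has several layers. Words with many attributes are encoded by words with one. Formulas are then translated into data automata, using the simulation of register automata from [1]. Finally, non-emptiness of data automata reduces to Petri net reachability [2]. Most of the work goes into the new Until operator. Positions with a common target are grouped into "herds", the overlap of certain intervals associated with the herds is bounded, and the intervals are verified by a labeling and two colorings subject to eight conditions.

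**Contribution**

We give a proof that needs neither this analysis nor the encoding, register automata or data automata. Instead of matching starting positions with their targets, we fix a position and ask for which frozen values the Until formula holds there. The answer is the same for all but boundedly many values (Proposition 1). Hence a Petri net can run the usual tableau for LTL once for every data value, keeping the few exceptional values in its finite control and merely counting the others.

The only result we use without proof is the decidability of Petri net reachability [12, 13]. The original proof depends on it too, and this is unavoidable, since reachability reduces to satisfiability already for BD-LTL (see [11, Section 4.2] and [6]). We do not assume that BD-LTL is decidable. The argument applies unchanged to targets with several inequality tests, which were left open in [11, Section 5.2].

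Section 2 recalls the logic. Section 3 proves the observation about Until. Section 4 contains the reduction, and Section 5 concludes.

**Related work**

The general tools below are known. Tableaux of types are standard for LTL [14], and running one for each domain element resembles the quasimodels of [9]. Counting data values according to their current state is the idea behind the emptiness test for data automata [2]. Direct reductions to Petri nets were given for the less expressive logics of repeating values [5, 6]. For the unary modality "somewhere in the future with a different value" it is well known that two witnesses with distinct values serve all earlier positions; compare the treatment of inequalities in [2, 6]. Proposition 1 can be seen as an extension of this fact to Until.

Later work on BD-LTL and its relatives includes [3, 4, 10]. Automata that update whole sets of data values were recently used in [8] for another decidable extension of two-variable logic. We are not aware of an earlier proof for XD-LTL that avoids the analysis of [11].

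## 2 Definitions

We recall the data model and the logic from [11], and then look at a small example.

### 2.1 Attributed words

Fix a finite set $\mathcal P$ of propositions, a set $\mathcal V$ of $m$ attributes and an infinite set $\mathcal D$ of data values. An *attributed word* $w$ of length $n\ge1$ assigns to each position $i\in[1,n]$ a set of propositions and, for each $a\in\mathcal V$, an element $w[i].@a\in\mathcal D\cup\{nil\}$. Here $nil$ means that the attribute is absent. A value $d\in\mathcal D$ *occurs at* $i$ if $w[i].@a=d$ for some $a$. Thus at most $m$ values occur at any position.

### 2.2 Extended Data LTL

*Position formulas* $\varphi$, *class formulas* $\psi$ and *U-subformulas* $\chi$ are given by

$$
\begin{aligned}
\varphi&::=p\mid\neg\varphi\mid\varphi\vee\varphi\mid \mathrm X\varphi\mid \mathrm Y\varphi\mid\varphi\,\mathrm U\,\varphi\mid\varphi\,\mathrm S\,\varphi\mid \mathrm C^\delta_{@a}\psi\mid\chi\,\mathrm U^\delta_{@a}\,\chi\mid\chi\,\mathrm S^\delta_{@a}\,\chi\\
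\psi&::=\varphi\mid @a\mid\neg\psi\mid\psi\vee\psi\mid \mathrm X^=\psi\mid \mathrm Y^=\psi\mid\psi\,\mathrm U^=\psi\mid\psi\,\mathrm S^=\psi\\
\chi&::=\varphi\mid @a\mid\overline{@a}\mid\chi\vee\chi\mid\chi\wedge\chi
\end{aligned}
$$

where $p\in\mathcal P$, $a\in\mathcal V$ and $\delta\in\mathbb Z$, with $\delta\ge0$ in the *extended operators* $\mathrm U^\delta_{@a}$ and $\mathrm S^\delta_{@a}$. We freely use $\top$, $\bot$ and the other Boolean connectives.

Position formulas are evaluated at a position $i$, and the LTL operators have their usual meaning. The other formulas are evaluated at a pair $(i,d)$, where $d\in\mathcal D$ is the *frozen value*. A position formula inside them ignores $d$.

- The *positive test* $@a$ holds at $(i,d)$ if $w[i].@a=d$. The *negative test* $\overline{@a}$ holds if $w[i].@a\notin\{nil,d\}$.
- $\mathrm X^=\psi$ holds at $(i,d)$ if $d$ occurs at some $j>i$ and $\psi$ holds at $(j,d)$ for the least such $j$.
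- $\psi\,\mathrm U^=\psi'$ holds at $(i,d)$ if $d$ occurs at some $j\ge i$ such that $\psi'$ holds at $(j,d)$ and $\psi$ holds at $(k,d)$ for all $k\in[i,j)$ at which $d$ occurs.
- $\mathrm C^\delta_{@a}\psi$ holds at $i$ if $d=w[i].@a$ is not $nil$, $i+\delta\in[1,n]$, and $\psi$ holds at $(i+\delta,d)$.
- $\chi\,\mathrm U^\delta_{@a}\,\chi'$ holds at $i$ if $d=w[i].@a$ is not $nil$ and there is a position $j\ge i+\delta$ such that $\chi'$ holds at $(j,d)$ and $\chi$ holds at $(k,d)$ for all $k\in[i+\delta,j)$.

The past operators are the mirror images of the future ones. A word is a *model* of $\varphi$ if $\varphi$ holds at position 1. The formula $\mathit{has}_a:=\mathrm C^0_{@a}\top$ says that attribute $a$ is present.

The definition in [11] can also be read as freezing $nil$ when $a$ is absent. That reading is covered as well. To express it, replace each $\chi\,\mathrm U^\delta_{@a}\,\chi'$ by its disjunction with $\neg \mathit{has}_a\wedge \mathrm X^\delta(\chi_0\,\mathrm U\,\chi_0')$, where $\chi_0,\chi'_0$ arise from $\chi,\chi'$ by turning their tests $@b$ into $\neg \mathit{has}_b$ and $\overline{@b}$ into $\mathit{has}_b$. Proceed likewise for Since.

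In an extended operator, $\chi$ is the *intermediate formula* and $\chi'$ the *target formula*. The logic **XD-LTL** requires

$$\chi=\rho\vee(@b\wedge\rho^=)\vee(\overline{@b}\wedge\rho^{\ne}),\qquad \chi'=\overline{@b'}\wedge\tau,$$

with position formulas $\rho,\rho^=,\rho^{\ne},\tau$ such that $\rho^{\ne}$ implies $\rho^=$. Because of this implication, and since $\mathit{has}_b$ is equivalent to $@b\vee\overline{@b}$, the formula $\chi$ is equivalent to

$$\rho\vee(@b\wedge\rho^=)\vee(\mathit{has}_b\wedge\rho^{\ne}).$$

It therefore suffices to treat the more liberal logic **XD-LTL$^+$**, whose only restriction is the following:

> Intermediate formulas are built with $\wedge,\vee$ from position formulas and *positive* tests. Target formulas are built with $\wedge,\vee$ from position formulas and *negative* tests.

### 2.3 Example: which frozen values succeed?

Let $\chi=p\vee @a$ and $\chi'=r\wedge\overline{@a}$. The last row of the table lists the frozen values for which "$\chi$ until $\chi'$" holds from the given position on.

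| Pos | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| Props | $r$ | $p$ | – | $p$ | $r$ |
| $a$ | 1 | 2 | 1 | 2 | 3 |
| Values | $\mathcal D$ | $\{1\}$ | $\{1\}$ | $\mathcal D\setminus\{3\}$ | $\mathcal D\setminus\{3\}$ |

At each position, either almost all values succeed or almost all fail. We show next that this is always so.

## 3 Dependence on the Frozen Value

In this section we express all navigation by a single operator and its mirror image. We then show that only the class operators can depend on the frozen value in an unbounded way.

### 3.1 A uniform notation

We now evaluate all formulas at pairs $(i,d)$. The *strict Until* $\alpha\,\hat{\mathrm U}\,\beta$ holds at $(i,d)$ if $\beta$ holds at $(j,d)$ for some $j>i$ and $\alpha$ holds at $(k,d)$ for all $i<k<j$. Its mirror image is $\hat{\mathrm S}$. The formula $\exists\theta$ holds at $(i,d)$ if its *body* $\theta$ holds at $(i,e)$ for some $e\in\mathcal D$.

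Let $@:=\bigvee_{a\in\mathcal V}@a$, which says that the frozen value occurs at the current position. Write $\mathrm X^{-k}$ for $\mathrm Y^k$. The following equivalences, and their mirror images, restate the semantics:

$$
\begin{aligned}
\mathrm X\theta&\equiv\bot\,\hat{\mathrm U}\,\theta, &
\alpha\,\mathrm U\,\beta&\equiv\beta\vee(\alpha\wedge(\alpha\,\hat{\mathrm U}\,\beta)),\\
\mathrm X^=\psi&\equiv(@\to\bot)\,\hat{\mathrm U}\,(@\wedge\psi), &
\psi\,\mathrm U^=\psi'&\equiv(@\to\psi)\,\mathrm U\,(@\wedge\psi'),\\
\mathrm C^\delta_{@a}\theta&\equiv \mathrm X^\delta\,\exists\big((\mathrm X^{-\delta}@a)\wedge\theta\big),\quad &
\chi\,\mathrm U^\delta_{@a}\,\chi'&\equiv \mathrm C^\delta_{@a}(\chi\,\mathrm U\,\chi'),\\
\overline{@a}&\equiv \mathit{has}_a\wedge\neg @a.
\end{aligned}
$$

From now on the left-hand sides are abbreviations for the right-hand sides.

Fix an XD-LTL$^+$ formula $\varphi$. Let $\Phi$ consist of all propositions, all tests $@a$, and all subformulas of $\mathrm X\varphi$ whose outermost operator is $\hat{\mathrm U}$, $\hat{\mathrm S}$ or $\exists$. Every subformula of $\mathrm X\varphi$ is a Boolean combination of members of $\Phi$. By the list of abbreviations, $\Phi$ has four kinds of members:

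1. *closed formulas*, in which every test lies in the scope of an $\exists$ (every position formula is closed);
2. *guards* $\mathrm X^k@a$ with $k\in\mathbb Z$, including the tests $@a$ themselves;
3. formulas $\chi\,\hat{\mathrm U}\,\chi'$ and $\chi\,\hat{\mathrm S}\,\chi'$ with an intermediate formula $\chi$ and a target formula $\chi'$;
4. the remaining formulas, which stem from class operators and have the form $(@\to\psi)\,\hat{\mathrm U}\,(@\wedge\psi')$ or $(@\to\psi)\,\hat{\mathrm S}\,(@\wedge\psi')$.

Let $L$ be the set of formulas of kind 4, which we call *local*. Let $G$ be the set of all other $\hat{\mathrm U}$- and $\hat{\mathrm S}$-formulas in $\Phi$, which we call *global*. Note that $\mathrm X\varphi\in G$. Two facts can be read off the syntax.

- **(F1)** The arguments of a global formula are Boolean combinations of formulas of kinds 1 and 2.
- **(F2)** The body of every $\exists$-formula in $\Phi$ has a guard as a conjunct.

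### 3.2 Almost all values behave alike

**Proposition 1** *For every word $w$, position $i$ and formula $\theta\in\Phi\setminus L$ there is a position $j$ such that $\theta$ has the same truth value at $(i,d)$ for all $d$ that do not occur at $j$.*

**Proof.** A closed formula does not depend on $d$. A guard $\mathrm X^k@a$ is false unless $i+k$ is a position at which $d$ occurs. By symmetry it remains to consider $\theta=\chi\,\hat{\mathrm U}\,\chi'$.

Let $j>i$ be the first position at which some value satisfies $\chi'$ or some value violates $\chi$. If there is none, $\theta$ is false at $(i,d)$ for all $d$. Otherwise, all values satisfy $\chi\wedge\neg\chi'$ strictly between $i$ and $j$.

Let $d$ be a value that does not occur at $j$. At $j$ it fails every positive test, and it passes every negative test that any value passes. Now $\chi$ is monotone in its positive tests and $\chi'$ is monotone in its negative tests. Hence, at $j$, the value $d$ violates $\chi$ if any value does, and satisfies $\chi'$ if any value does.

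So if some value satisfies $\chi'$ at $j$, then $\theta$ is true at $(i,d)$. If not, then $d$ violates both $\chi'$ and $\chi$ at $j$, and $\theta$ is false at $(i,d)$. Which case applies does not depend on $d$. □

## 4 Decidability of Extended Data LTL

We describe models by tableaux (Subsection 4.1), determine how the unexceptional values behave in a tableau (Subsection 4.2), and count these values with a Petri net (Subsection 4.3).

### 4.1 Tableaux

A *type* is a set $t\subseteq\Phi$. We view it as a truth assignment and write $t\models\theta$ for Boolean combinations $\theta$ of members of $\Phi$. An *interface* is a subset of $G\cup L$. Each type has an interface to the previous position and one to the next:

$$
\begin{aligned}
\mathit{in}(t)&=\{\alpha\,\hat{\mathrm U}\,\beta\in\Phi\mid t\models\alpha\,\mathrm U\,\beta\}\ \cup\ \{\alpha\,\hat{\mathrm S}\,\beta\in\Phi\mid t\models\alpha\,\hat{\mathrm S}\,\beta\},\\
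\mathit{out}(t)&=\{\alpha\,\hat{\mathrm U}\,\beta\in\Phi\mid t\models\alpha\,\hat{\mathrm U}\,\beta\}\ \cup\ \{\alpha\,\hat{\mathrm S}\,\beta\in\Phi\mid t\models\alpha\,\mathrm S\,\beta\}.
\end{aligned}
$$

An interface is *initial* if it contains $\mathrm X\varphi$ and no $\hat{\mathrm S}$-formula. It is *final* if it contains no $\hat{\mathrm U}$-formula. Note that $\mathrm X\varphi\in \mathit{in}(t)$ just means $t\models\varphi$.

A *column* is a finite non-empty family $c=(c(d))_{d\in D}$ of types, called its *entries*, such that

- **(C1)** all entries contain the same propositions, and each test $@a$ belongs to at most one entry;
- **(C2)** for all $\exists\theta\in\Phi$ and $d\in D$, we have $\exists\theta\in c(d)$ if and only if some entry satisfies $\theta$.

A *tableau* is a sequence $c_1,\dots,c_n$ of $n\ge1$ columns with the same index set $D$ such that, for all $d\in D$,

- **(T1)** $\mathit{out}(c_i(d))=\mathit{in}(c_{i+1}(d))$ for $1\le i<n$;
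- **(T2)** $\mathit{in}(c_1(d))$ is initial and $\mathit{out}(c_n(d))$ is final.

**Proposition 2**

*(a) Let $w$ be a model of $\varphi$ and let $D\subseteq\mathcal D$ be a finite non-empty set containing all values of $w$. Then the types $c_i(d)=\{\theta\in\Phi\mid\theta\text{ holds at }(i,d)\}$, for $d\in D$, form a tableau.*

*(b) If there is a tableau, then $\varphi$ has a model.*

**Proof.** (a) Condition (C1) is clear. By (F2), every witness for an $\exists$-formula occurs in $w$ and thus lies in $D$, which gives (C2). The formula $\alpha\,\hat{\mathrm U}\,\beta$ holds at $(i,d)$ if and only if $i<n$ and $\alpha\,\mathrm U\,\beta$ holds at $(i+1,d)$. This fact, its mirror image and the truth of $\varphi$ at position 1 give (T1) and (T2).

(b) We may assume $D\subseteq\mathcal D$. By (C1) we can define a word $w$ as follows. Position $i$ gets the propositions of $c_i$. We let $w[i].@a$ be the $d$ with $@a\in c_i(d)$, or $nil$ if there is none. We show by induction on subformulas $\theta$ that, for all $i$ and all $d\in D$,

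$$c_i(d)\models\theta\iff\theta\text{ holds at }(i,d)\text{ in }w.$$

Atoms and Boolean connectives are immediate. For an $\exists$-formula, use (C2) and the fact that all its witnesses lie in $D$, again by (F2). For $\theta=\alpha\,\hat{\mathrm U}\,\beta$, conditions (T1) and (T2) yield

$$\theta\in c_i(d)\iff i<n\text{ and }c_{i+1}(d)\models\beta\vee(\alpha\wedge\theta).$$

The truth value of $\theta$ in $w$ obeys the same recurrence, so the claim follows by downward induction on $i$. The case of $\hat{\mathrm S}$ is symmetric. Finally, $c_1(d)\models\varphi$ by (T2), so $w$ is a model. □

### 4.2 Idle values

Call a type *idle* if it contains no guard. For a type $t$ and a set $\ell\subseteq L$, let $t[\ell]=(t\setminus L)\cup\ell$. The next proposition says that idle values simply pass their local formulas on, and that a column can absorb any number of them.

**Proposition 3** *Let $t$ be an idle type and $\ell\subseteq L$.*

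*(a) $\mathit{in}(t[\ell])=(\mathit{in}(t)\cap G)\cup\ell$ and $\mathit{out}(t[\ell])=(\mathit{out}(t)\cap G)\cup\ell$.*

*(b) If a finite family of types has an entry $t$, then adding an entry $t[\ell]$ does not affect whether the family is a column.*

**Proof.** (a) By (F1), the global formulas in $\mathit{in}(t)$ and $\mathit{out}(t)$ depend only on $t\setminus L$. Now let $\alpha\,\hat{\mathrm U}\,\beta$ be local. As $t[\ell]\not\models @$, the type $t[\ell]$ makes $\alpha$ true and $\beta$ false. It therefore gives $\alpha\,\mathrm U\,\beta$ the same truth value as $\alpha\,\hat{\mathrm U}\,\beta$. So $\alpha\,\hat{\mathrm U}\,\beta$ belongs to each of the two interfaces exactly if it belongs to $\ell$. The same argument applies to $\hat{\mathrm S}$.

(b) The new entry contains the same propositions and $\exists$-formulas as $t$. It contains no test, and by (F2) it satisfies the body of no $\exists$-formula. □

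Let $K=m|\Phi|+1$. A *kernel* is a column with at most $K$ entries, in which one idle entry $t$ is distinguished. A *padding* of the kernel is obtained by adding finitely many entries of the form $t[\ell]$, possibly none. By Proposition 3(b), every padding is a column. Up to renaming of indices there are finitely many kernels, and they can be listed effectively.

### 4.3 Extended Data LTL is decidable

**Petri nets**

A *net* has finitely many states, a finite set $C$ of counters, and finitely many transitions $(q,u,u',q')$, where $q,q'$ are states and $u,u'\in\mathbb N^C$. A *configuration* consists of a state and a vector in $\mathbb N^C$. The transition $(q,u,u',q')$ allows the steps

$$(q,u+v)\to(q',u'+v)\qquad\text{for all }v\in\mathbb N^C.$$

This is a Petri net with one place for each counter and one for each state.

**Theorem 1 (Mayr [13], Kosaraju [12])** *Given a net and two configurations, it is decidable whether a sequence of steps leads from the first to the second.*

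We can now prove the main result.

**Theorem 2** *It is decidable whether a formula of XD-LTL$^+$, and hence whether a formula of XD-LTL, has a finite attributed word as a model.*

**Proof.** We construct a net for $\varphi$.

*Configurations.* There is one counter for each $\ell\subseteq L$. A state is a pair $(g,E)$, where $g\subseteq G$ and $E$ is a multiset of at most $K$ interfaces $s$ with $s\cap G\ne g$. Thus $g$ is the default for the global formulas, and $E$ lists the exceptions.

We write the configuration $((g,E),v)$ as $\langle g,M\rangle$, where the multiset $M$ consists of $E$ and of $v(\ell)$ copies of $g\cup\ell$ for each $\ell\subseteq L$. Conversely, let $M$ be any finite multiset of interfaces, at most $K$ of which have a global part other than $g$. Then $\langle g,M\rangle$ denotes exactly one configuration. We call it *initial* if $g$ and all members of $M$ are initial, and define *final* likewise.

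*Transitions.* For a column $c$, let $\mathit{in}(c)$ and $\mathit{out}(c)$ be the multisets of the respective interfaces of its entries. Consider a kernel $\kappa$ with distinguished entry $t$, and put $g=\mathit{in}(t)\cap G$ and $g'=\mathit{out}(t)\cap G$. For each such kernel the net has the transition $(q,u,u',q')$ given by

$$(q,u)=\langle g,\mathit{in}(\kappa)\rangle,\qquad(q',u')=\langle g',\mathit{out}(\kappa)\rangle.$$

By Proposition 3(a), adding an entry $t[\ell]$ to $\kappa$ increases counter $\ell$ by one on both sides and changes nothing else. Hence the steps allowed by this transition are exactly

$$\langle g,\mathit{in}(c)\rangle\to\langle g',\mathit{out}(c)\rangle,\qquad c\text{ a padding of }\kappa.\tag{1}$$

**Claim 1** *The formula $\varphi$ has a model if and only if some final configuration is reachable from some initial configuration.*

Suppose that $w$ is a model. Let $D$ consist of the values of $w$ and one value $d_0$ that does not occur in $w$. Take the tableau $c_1,\dots,c_n$ of Proposition 2(a), and fix a position $i$. The type $t=c_i(d_0)$ is idle. Since $d_0$ occurs nowhere, Proposition 1 shows that each formula of $\Phi\setminus L$ distinguishes at most $m$ values from $d_0$ at position $i$. Restrict $c_i$ to all these values and $d_0$. At most $K$ entries remain, and every deleted entry has the form $t[\ell]$. By Proposition 3(b), the restriction is a kernel with distinguished entry $c_i(d_0)$, and $c_i$ is a padding of it.

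So each $c_i$ yields a step (1). Consecutive steps fit together: their multisets agree by (T1), and their defaults agree by (T1) for $d_0$. By (T2), and since $\mathrm X\varphi\in G$, the first configuration is initial and the last is final.

Conversely, consider a sequence of $n$ steps from an initial to a final configuration. We have $n\ge1$, because an initial default contains the $\hat{\mathrm U}$-formula $\mathrm X\varphi$ and a final one does not. By (1), the steps come from columns $c_1,\dots,c_n$ with $\mathit{out}(c_i)=\mathit{in}(c_{i+1})$ as multisets. We can therefore rename the indices of $c_2,c_3,\dots,c_n$ in turn so that (T1) holds. Condition (T2) holds because the first configuration is initial and the last is final. By Proposition 2(b), $\varphi$ has a model. This proves the claim.

*Source and target.* Add two states $q_0$ and $q_f$. In $q_0$, the net may repeatedly increment counters $\ell$ that contain no $\hat{\mathrm S}$-formula. It may then move to any state $(g,E)$ in which $g$ and all members of $E$ are initial. The configurations entered in this way are exactly the initial ones. Symmetrically, the net may move to $q_f$ from any state $(g,E)$ in which $g$ and all members of $E$ are final. In $q_f$ it may repeatedly decrement counters $\ell$ that contain no $\hat{\mathrm U}$-formula. In this way exactly the final configurations lead to $(q_f,\mathbf 0)$.

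By Claim 1, $\varphi$ has a model if and only if $(q_f,\mathbf 0)$ is reachable from $(q_0,\mathbf 0)$. This is decidable by Theorem 1. □

## 5 Conclusion

The restrictions on the extended operators enter the reduction in one place only, namely Proposition 1. The condition of [11] that $\rho^{\ne}$ implies $\rho^=$ serves to make the intermediate formula monotone in its equality test. The number of tests plays no role, so Theorem 2 includes targets of the form $\tau\wedge\overline{@b_1}\wedge\dots\wedge\overline{@b_k}$ for every $k$.

Like the original theorem, Theorem 2 concerns finite words. Proposition 1 holds for $\omega$-words with the same proof, but the net would then also have to enforce eventualities. We have not pursued this here.
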